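\documentclass[reqno,11pt]{article}
\usepackage[margin=1.2in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}

\title{Planar convex domains of maximal efficiency:\\ an elementary existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The efficiency of a domain is the mean of its first Dirichlet eigenfunction divided by its maximum. Della Pietra proved that it is asymptotically at most $4/\pi^2$ along elongating planar convex domains, and deduced that among planar convex domains it has a maximum, which is smaller than the Payne--Stakgold constant $2/\pi$. We give a short proof of both results from textbook facts. After a rescaling determined by the eigenvalue itself, one energy estimate and weak compactness replace the pointwise asymptotics of Grieser and Jerison.
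\end{abstract}

\section{Introduction}

Denote by $\mathcal C$ the class of nonempty bounded convex open subsets of $\R^2$. For $\Omega\in\mathcal C$, let $D_\Omega$ be the diameter, $R_\Omega$ the inradius, and $u=u_\Omega$ the first Dirichlet eigenfunction:
\[
-\Delta u=\lambda_1(\Omega)u,\qquad u\in H^1_0(\Omega)\cap C(\overline\Omega),\qquad u>0\text{ in }\Omega,\qquad \max_\Omega u=1 .
\]
The \emph{efficiency} of $\Omega$ is
\[
E(\Omega)=\frac1{|\Omega|}\int_\Omega u .
\]
It does not change under rigid motions and dilations, and it equals $4/\pi^2$ on rectangles.

Payne and Stakgold \cite{PS} showed by the $P$-function method that $E\le 2/\pi$ on convex domains. Without geometric restrictions the supremum of $E$ is $1$ \cite{BBK}, while its infimum is $0$ already on $\mathcal C$ \cite{BDDG}. Della Pietra \cite{DP1} recently proved that $E$ has a maximum on $\mathcal C$ and that this maximum is below $2/\pi$.

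The difficulty is to exclude elongating maximizing sequences. In \cite{DP1} this is done with the theory of Jerison and Grieser \cite{J,GJ}, which supplies an effective length, estimates for an associated Schr\"odinger operator, and a pointwise approximation of $u$. The proof also uses the log-concavity theorem of Andrews and Clutterbuck \cite{AC} twice: for the limit profile, and for the strict inequality, where it is combined with a $P$-function and the torsion function. The results of \cite{GJ} and \cite{AC} also underlie the treatment of a related existence problem in \cite{GM}. In the later paper \cite{DP2}, Della Pietra extends the inequality $E<2/\pi$ to domains with at most one hole and proves directly that $\sup_{\mathcal C}E<2/\pi$. For the existence of a maximizer and for elongating domains, that paper refers to \cite{DP1}.

Our aim is to prove the following three statements without using any of these results. Theorems \ref{thm:limit} and \ref{thm:max} are Theorems 4 and 5 of \cite{DP1}. Theorem \ref{thm:strict} is also known \cite{DP1,DP2}, and is proved here to keep the argument self-contained.

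\begin{theorem}\label{thm:strict}
Every $\Omega\in\mathcal C$ satisfies $E(\Omega)<2/\pi$.
\end{theorem}

\begin{theorem}\label{thm:limit}
If $\Omega_n\in\mathcal C$ and $D_{\Omega_n}/R_{\Omega_n}\to\infty$, then
\[
\limsup_{n\to\infty}E(\Omega_n)\le\frac4{\pi^2}.
\]
\end{theorem}

Together they give the main result.

\begin{theorem}\label{thm:max}
There is $\Omega^*\in\mathcal C$ with
\[
E(\Omega^*)=\sup_{\Omega\in\mathcal C}E(\Omega)<\frac2\pi .
\]
\end{theorem}

Our tools are the compactness theorems of Rellich, Helly and Blaschke, basic facts on convexity and on the first eigenvalue, and Wirtinger's inequality
\begin{equation}\label{wirt}
\int_0^\ell (\psi')^2\ge\frac{\pi^2}{\ell^2}\int_0^\ell\psi^2,\qquad \psi\in H^1_0(0,\ell),
\end{equation}
in which equality holds only for multiples of $\sin(\pi t/\ell)$.

\begin{remark}
Two observations account for the simplification. First, an upper bound for $E$ does not require the normalization $\max u=1$ to pass to the limit. Only $u\le1$ is needed, and this survives weak convergence, so pointwise asymptotics can be dropped. Second, if a domain of minimal width $1$ is compressed lengthwise by the factor $\sqrt{\lambda_1-\pi^2}$, its length becomes at most $136/E^2$ (Lemma \ref{lem:energy}). This gives compactness at once, with no effective length and no separate analysis of localizing eigenfunctions.
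\end{remark}

\begin{remark}
Several ideas are borrowed. From \cite{DP1} we take the comparison with the disk, the use of a convex and possibly infinite limit potential, and the statement and last step of Proposition \ref{prop:1d}. Its first two steps prove by calculus the one-dimensional cases of the theorems of Brascamp and Lieb \cite{BL} and of Andrews and Clutterbuck; the second step is the two-point method of \cite{AC}. The normalization by the minimal width and the potential $\pi^2/h^2$ come from \cite{J,GJ}. Slicing the energy and projecting on the first transverse mode are standard for thin domains \cite{Beck,FS}, and a related compactness theorem for the fractional Laplacian appears in \cite{Chen}. The barrier \eqref{barrier} is a familiar consequence of the gradient bound in \cite{PS}. Test functions built on inner parallel sets are classical \cite{Polya}, and are applied to the efficiency in \cite{DP2}.
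\end{remark}

Section 2 contains the proof of Theorem \ref{thm:strict}. Section 3 begins with the rescaling and the energy estimate. The one-dimensional inequality follows in Section 3.1, and Theorems \ref{thm:limit} and \ref{thm:max} are proved in Sections 3.2 and 3.3.

We do not revisit the diameter-dependent remainder terms of \cite[Theorems 1--3]{DP1}. Nor do we address two questions raised there: the shape of $\Omega^*$, and existence in higher dimensions.

\section{Proof of Theorem \ref{thm:strict}}

Scale $\Omega$ so that $\lambda_1(\Omega)=1$, and let $d$ be the distance to $\de\Omega$. We first show that
\begin{equation}\label{barrier}
u\le F:=\sin\big(\min\{d,\pi/2\}\big)\quad\text{in }\Omega .
\end{equation}
Let $p\in\Omega$ with $d(p)<\pi/2$. Using the supporting line at a boundary point nearest to $p$, choose coordinates with $\Omega\subset\{y>0\}$ and $p=(0,d(p))$. On $\omega=\Omega\cap\{y<\pi/2\}$ the function $z=u-\sin y$ solves $-\Delta z=z$, and $z\le0$ on $\de\omega$. Hence $z_+\in H^1_0(\omega)$, and \eqref{wirt} on vertical chords gives
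\[
\int_\omega z_+^2=\int_\omega|\nabla z_+|^2\ge4\int_\omega z_+^2 .
\]
So $z_+=0$, which proves \eqref{barrier}.

Next, $F\in H^1_0(\Omega)$ and $|\nabla F|^2=1-F^2$ a.e. The Rayleigh inequality $\int F^2\le\int|\nabla F|^2$ therefore says that $\int_\Omega F^2\le|\Omega|/2$. Put
\[
\rho(s)=\frac{|\{d>s\}|}{|\Omega|}-\Big(1-\frac{2s}\pi\Big),\qquad 0\le s\le\frac\pi2 .
\]
By the layer cake formula,
\[
\int_0^{\pi/2}\rho\cos s\,ds=\frac1{|\Omega|}\int_\Omega F-\frac2\pi,\qquad
2\int_0^{\pi/2}\rho\sin s\cos s\,ds=\frac1{|\Omega|}\int_\Omega F^2-\frac12\le0 .
\]
The sets $\{d>s\}$ are convex and strictly nested, so their perimeters decrease strictly until the sets become empty. By the coarea formula, $\rho$ is convex and not identically zero. As $\rho(0)=0$, there is $s_0\in[0,\pi/2]$ with $\rho\le0$ for $s<s_0$ and $\rho\ge0$ for $s>s_0$. Thus $\rho(s)(\sin s-\sin s_0)$ is nonnegative and not identically zero, and
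\[
\sin s_0\int_0^{\pi/2}\rho\cos s\,ds<\int_0^{\pi/2}\rho\sin s\cos s\,ds\le0 .
\]
So the mean of $F$ is less than $2/\pi$, and by \eqref{barrier} so is $E(\Omega)$. \qed

\section{Elongating domains and proofs of Theorems \ref{thm:limit} and \ref{thm:max}}

Rotate and dilate $\Omega\in\mathcal C$ so that its minimal width is $1$ and is attained in the vertical direction. The support function of $\overline\Omega-\overline\Omega$ is then at least $1$, so this set contains the vector $(0,1)$. After a translation,
\begin{equation}\label{norm}
\{0\}\times[0,1]\subset\overline\Omega\subset\R\times[0,1].
\end{equation}
The horizontal width is at least $1$, so $\Omega$ contains a triangle of area at least $1/4$ and perimeter at most $3D_\Omega$. Its inradius is at least $1/(6D_\Omega)$, whence
\begin{equation}\label{DR}
D_\Omega/R_\Omega\le6D_\Omega^2 .
\end{equation}

By \eqref{wirt} and \eqref{norm}, $\lambda_1(\Omega)>\pi^2$. Define
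\[
\eps=\sqrt{\lambda_1(\Omega)-\pi^2},\qquad K=\{(\eps x,y):(x,y)\in\Omega\},\qquad v(x,y)=u(x/\eps,y),
\]
with $v=0$ outside $K$. Then $0\le v\le1$, $\int_Kv=E(\Omega)|K|$, and
\begin{equation}\label{weak}
\int_K\big(\eps^2v_x\psi_x+v_y\psi_y\big)=(\pi^2+\eps^2)\int_Kv\psi\qquad\text{for all }\psi\in H^1_0(K).
\end{equation}
Write $\overline K=\{a\le x\le b,\ f(x)\le y\le g(x)\}$, where $a\le0\le b$, $f$ is convex and $g$ is concave. The height $h=g-f$ is concave and $0\le h\le h(0)=1$. Define $V:\R\to[0,\infty]$ by
\[
\frac{\pi^2}{h^2}=\pi^2+\eps^2V\quad\text{on }[a,b],\qquad V=\infty\quad\text{elsewhere}.
\]
This function is convex, and $V(0)=0$.

\begin{lemma}\label{lem:energy}
With this notation,
\begin{gather}
\int_K\big(v_x^2+Vv^2\big)\le\int_Kv^2\le68,\label{energy}\\
\pi\le b-a\le2|K|\le\frac{136}{E(\Omega)^2}.\label{size}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{wirt} on vertical chords gives $\int v_y^2\ge\int(\pi^2+\eps^2V)v^2$. Inserting this in \eqref{weak} with $\psi=v$, we get the first inequality in \eqref{energy}.

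Let $x\ne0$ with $V(x)<\infty$. By \eqref{norm} and convexity, $\overline K$ contains the rectangle with vertical sides $\{0\}\times[f(x),g(x)]$ and $\{x\}\times[f(x),g(x)]$. So $\Omega$ contains an open rectangle with side lengths $|x|/\eps$ and $h(x)$, and domain monotonicity yields
\[
\pi^2+\eps^2\le\frac{\pi^2}{h(x)^2}+\frac{\pi^2\eps^2}{x^2},\qquad\text{that is,}\qquad V(x)\ge1-\frac{\pi^2}{x^2}.
\]
The last bound is trivial where $V=\infty$. By convexity, for $|x|\ge17$,
\[
V(x)\ge3V(x/3)\ge3-\frac{27\pi^2}{x^2}\ge2 .
\]
Since $v\le1$, it follows that
\[
2\int_Kv^2\le\int_KVv^2+2\int_{K\cap\{|x|<17\}}v^2\le\int_Kv^2+68,
\]
which completes \eqref{energy}.

In \eqref{size}, the first inequality follows from $\int v_x^2\le\int v^2$ and \eqref{wirt} on horizontal lines. The second holds because $h$ is concave with maximum $1$. The third follows from $E(\Omega)^2|K|^2=(\int v)^2\le|K|\int v^2\le68|K|$.
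\end{proof}

\subsection{The one-dimensional inequality}

The next statement is essentially \cite[Proposition 3]{DP1}. The proof below allows the coefficient to be nonsmooth and unbounded, so no approximation is needed when we apply it.

\begin{prop}\label{prop:1d}
Let $J=(\alpha,\beta)$ be a bounded interval and let $q:J\to\R$ be concave. If $\phi\in C^2(J)\cap C(\overline J)$ satisfies
\[
\phi''+q\phi=0\text{ in }J,\qquad \phi(\alpha)=\phi(\beta)=0,\qquad0\le\phi\le1,
\]
then $\int_J\phi\le\frac2\pi|J|$.
\end{prop}

\begin{proof}
An interior zero of $\phi$ would be a double zero and would force $\phi\equiv0$. So we may assume $\phi>0$ in $J$. Then $X=-\phi'/\phi$ satisfies $X'=X^2+q$.

\emph{Step 1: $X$ increases from $-\infty$ to $+\infty$.} The function $P=\phi^2X'=(\phi')^2+q\phi^2$ is locally Lipschitz, with $P'=q'\phi^2$ a.e. Since $q'$ is nonincreasing, $P'$ can change sign only from positive to negative. Hence $\{X'>0\}=\{P>0\}$ is an interval. Now $-\log\phi$ tends to $+\infty$ at both ends of $J$, so it is not concave near either end. The interval $\{X'>0\}$ therefore comes arbitrarily close to both ends, and equals $J$. For the same reason $X=(-\log\phi)'$ is unbounded near both ends.

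\emph{Step 2.} Fix $0<k<\pi/|J|$. We claim that
\begin{equation}\label{Z}
Z(m,r):=X(m+r)-X(m-r)-2k\tan kr\ge0\qquad\text{if }r\ge0,\ m\pm r\in J .
\end{equation}
Suppose that $\inf Z<0$. The term $2k\tan kr$ is bounded, and $Z\ge-2k\tan kr$ by Step 1. Along a minimizing sequence, $r$ thus stays away from $0$. The points $m\pm r$ then stay away from $\alpha$ and $\beta$, since otherwise Step 1 would give $Z\to+\infty$ along a subsequence. So $Z$ has a negative minimum at an interior point $(m,r)$. There $Z_m=Z_r=0$, which means
\begin{equation}\label{crit}
X'(m+r)=X'(m-r)=\frac{k^2}{\cos^2kr}.
\end{equation}
At every point, the equation for $X$ gives
\[
Z_r=\Big[X(m+r)^2+X(m-r)^2-\frac{2k^2}{\cos^2kr}\Big]+\big[q(m+r)+q(m-r)\big].
\]
The second bracket is nonincreasing in $r$, by concavity. By \eqref{crit}, the $r$-derivative of the first bracket at the minimum point is $2k^2Z/\cos^2kr<0$. Hence $Z_r<0$ for slightly larger $r$, contradicting minimality.

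\emph{Step 3.} Integrating \eqref{Z} in $r$ we obtain
\[
\phi(m+r)\,\phi(m-r)\le\phi(m)^2\cos^2kr\le\cos^2kr .
\]
For $0<t<1$, any two points of $\{\phi>t\}$ are therefore at distance at most $\frac2k\arccos t$. Consequently $\int_J\phi\le\frac2k\int_0^1\arccos t\,dt=\frac2k$. Let $k\uparrow\pi/|J|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Pass to a subsequence along which $E(\Omega_n)$ tends to its upper limit $e$. We may assume $e>0$. Normalize and rescale each $\Omega_n$ as above, adding the index $n$ to all the objects. By \eqref{size}, the sets $K_n$ lie in a fixed rectangle $Q=(-M,M)\times(0,1)$. By \eqref{DR}, $D_{\Omega_n}\to\infty$. Since $D_{\Omega_n}\le1+2M/\eps_n$, we have $\eps_n\to0$.

\emph{Step 1: the limit function.} By \eqref{weak}, $\int(\de_yv_n)^2\le(\pi^2+\eps_n^2)\int v_n^2$. Together with \eqref{energy}, this bounds $v_n$ in $H^1_0(Q)$. A subsequence converges weakly in $H^1_0(Q)$, strongly in $L^2(Q)$ and a.e. to a function $v$ with $0\le v\le1$ and $\int_Qv_y^2\le\pi^2\int_Qv^2$. So equality holds in \eqref{wirt} on almost every vertical segment, and
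\[
v(x,y)=\phi(x)\sin\pi y,\qquad \phi\in H^1_0(-M,M),\qquad0\le\phi\le1 .
\]
Extended by zero, $\phi$ is continuous on $\R$. Moreover
\begin{equation}\label{mass}
E(\Omega_n)|K_n|=\int_Qv_n\longrightarrow\frac2\pi\int_\R\phi ,
\end{equation}
and $\phi\not\equiv0$, because $e>0$ and $|K_n|\ge\pi/2$.

\emph{Step 2: the limit potential.} Each $V_n$ is monotone on both sides of $0$. By Helly's theorem, applied to $\arctan V_n$, a subsequence converges pointwise to a convex function $V:\R\to[0,\infty]$. Let $J\subset(-M,M)$ be the interior of the interval $\{V<\infty\}$. Fatou's lemma and \eqref{energy} give $\int_{\{v>0\}}Vv^2\le68$. Hence $\phi$ vanishes outside $J$, almost everywhere and thus everywhere. In particular $J\neq\emptyset$.

On $J$ we have $\eps_n^2V_n\to0$. Therefore $h_n\to1$, $f_n\to0$ and $g_n\to1$ pointwise on $J$, and Fatou's lemma gives
\begin{equation}\label{area}
\liminf_{n\to\infty}|K_n|\ge|J| .
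\end{equation}

\emph{Step 3: the limit equation.} Let $\zeta\in C_c^\infty(J)$. For large $n$, the convex functions $V_n$, $f_n$, $-g_n$ are finite on a fixed open interval containing $\operatorname{supp}\zeta$, and they converge pointwise there. By convexity they converge uniformly on $\operatorname{supp}\zeta$. The slopes of $f_n$ and $g_n$ tend to $0$ uniformly on $\operatorname{supp}\zeta$, because their limits are constant. So the Lipschitz functions
\[
S_n(x,y)=\sin\frac{\pi\,(y-f_n(x))}{h_n(x)}
\]
satisfy $S_n\to\sin\pi y$ and $\de_xS_n\to0$ in $L^\infty(\operatorname{supp}\zeta\times(0,1))$.

The function $\zeta S_n$ vanishes on $\de K_n$, so it is admissible in \eqref{weak}. Integrate by parts in $y$ and use $-\de_y^2S_n=(\pi^2+\eps_n^2V_n)S_n$. The terms with $\pi^2$ cancel, and division by $\eps_n^2$ leaves
\[
\int_Q\de_xv_n\,\de_x(\zeta S_n)=\int_Q(1-V_n)\,v_n\,\zeta S_n .
\]
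In the limit, $\int_J\phi'\zeta'=\int_J(1-V)\phi\,\zeta$. As $V$ is continuous on $J$, we conclude that $\phi\in C^2(J)$ and $\phi''+(1-V)\phi=0$ in $J$.

Proposition \ref{prop:1d} now applies with $q=1-V$. Combined with \eqref{mass} and \eqref{area}, it gives
\[
e\,|J|\le\frac2\pi\int_J\phi\le\frac4{\pi^2}\,|J| .
\]
Since $|J|>0$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:max}}

We first check that the unit disk $B_1$ is more efficient than a rectangle. Its eigenfunction is the Bessel function $J_0(j|x|)$, where $j^2=\lambda_1(B_1)$. The test function $1-|x|^2$ shows that $\tau:=j^2/4\le3/2$. Integrating the power series of $J_0$, we get
\[
E(B_1)=\sum_{i=0}^\infty\frac{(-\tau)^i}{i!\,(i+1)!}\ge1-\frac\tau2+\frac{\tau^2}{12}-\frac{\tau^3}{144}\ge\frac{53}{128}>\frac4{\pi^2},
\]
because the series alternates with decreasing terms and the cubic is decreasing.

Let $\Omega_n\in\mathcal C$ be a maximizing sequence. By Theorem \ref{thm:limit}, $D_{\Omega_n}/R_{\Omega_n}$ is bounded. After translations and dilations, $B_1\subset\Omega_n\subset B$ for a fixed disk $B$. By Blaschke's theorem, a subsequence of $\overline{\Omega_n}$ converges in the Hausdorff distance to $\overline{\Omega^*}$, with $B_1\subset\Omega^*\in\mathcal C$. By convexity, $|\Omega_n|\to|\Omega^*|$, and every compact subset of $\Omega^*$ lies in $\Omega_n$ for large $n$.

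Since $\lambda_1(\Omega_n)\le\lambda_1(B_1)$, the functions $u_{\Omega_n}$, extended by zero, are bounded in $H^1_0(B)$. Along a subsequence, $\lambda_1(\Omega_n)\to\lambda$, and $u_{\Omega_n}\to w$ weakly in $H^1_0(B)$ and strongly in $L^2(B)$. Then
\[
0\le w\le1,\qquad-\Delta w=\lambda w\ \text{ in }\Omega^*,\qquad\frac1{|\Omega^*|}\int_{\Omega^*}w=\sup_{\mathcal C}E>0 .
\]
Also $w=0$ a.e. outside the convex set $\Omega^*$, so $w\in H^1_0(\Omega^*)$. A nonnegative eigenfunction is a first eigenfunction, hence $w=c\,u_{\Omega^*}$ with $0<c\le1$. It follows that
\[
\sup_{\mathcal C}E=c\,E(\Omega^*)\le E(\Omega^*).
\]
Thus $\Omega^*$ is a maximizer, and $E(\Omega^*)<2/\pi$ by Theorem \ref{thm:strict}. \qed

\end{document}
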